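\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\ud{{\rm d}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Id{{\rm Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title{Total loss of regularity for the higher dimensional Camassa-Holm equations in $B^{1}_{\infty,1}(\mathbb{R}^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the line, the Camassa-Holm equation is ill-posed in $B^1_{\infty,1}$, but the Lipschitz norm of a solution stays under control. We prove that in every dimension $d\geq2$ the loss of regularity is as large as conservation of the $H^1$ energy allows. Smooth data that are arbitrarily small in $B^1_{\infty,1}\cap H^1$ produce smooth solutions that become arbitrarily large, in arbitrarily short time, in $B^\beta_{\infty,\infty}$ for any given $\beta>1-\frac d2$. This range is sharp. In particular, for $d\geq3$ the velocity itself becomes arbitrarily large, and a generic datum in $B^1_{\infty,1}\cap H^1$ has no bounded weak solution that satisfies the energy inequality. More generally, in every Besov space $B^s_{p,q}(\mathbb{R}^d)$ either the problem is locally solvable with a norm bound or this total loss occurs, and we determine which. We also construct smooth solutions in $d\geq3$ whose velocity is unbounded at the blow-up time, so singularities need not be breaking waves.
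\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the higher dimensional Camassa-Holm (CH) equations \cite{hmr}, also called the Euler-Poincar\'e or EPDiff equations:
\begin{equation}\label{ep}
\left\{\begin{array}{l}
\partial_tm+u\cdot\nabla m+(\nabla u)^Tm+(\dv u)m=0,\qquad m=u-\Delta u,\qquad t>0,\ x\in\R^d,\\
u(0,x)=u_0(x).
\end{array}\right.
\end{equation}
They describe geodesics of the right-invariant $H^1$ metric on the diffeomorphism group, and smooth solutions conserve $\|u\|_{H^1}$. For $d=1$ they reduce to the equation of Camassa and Holm \cite{ch}. Its singularities are breaking waves: the slope becomes unbounded while $u$ stays bounded \cite{ce}.

On the line, the critical Besov theory goes back to Danchin \cite{d1,d2}. The equation is well-posed in $B^{1+1/p}_{p,1}$ for $p<\infty$ \cite{yyg} and ill-posed in $B^{1+1/p}_{p,q}$ for $q>1$ \cite{glmy}. The remaining space $B^1_{\infty,1}$ was treated in \cite{gyy}.

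For $d\geq2$, Chae and Liu \cite{cl} constructed local smooth solutions. Yan and Yin \cite{yy} proved well-posedness in $B^s_{p,q}$ for $s>\max\{\frac32,1+\frac dp\}$ and in critical spaces with $q=1$. Blow-up of the gradient for radial solutions is due to Li, Yu and Zhai \cite{lyz}; see also \cite{bpv}. Luo and Yin \cite{ly} obtained ill-posedness in critical Besov spaces on the torus, and Li and Guo \cite{lg} obtained discontinuity in time in $B^s_{p,\infty}$. The two results closest to ours are the following.

\begin{theo}[See \cite{gyy}]\label{old1}
Let $d=1$. For every large $N$ there is a smooth $u_0$ with $\|u_0\|_{B^1_{\infty,1}}\leq CN^{-1/10}$ whose solution satisfies $\|u(t_0)\|_{B^1_{\infty,1}}\geq\ln N$ at some time $t_0\leq2N^{-1/2}$.
\end{theo}

\begin{theo}[See \cite{lyzh}]\label{old2}
Let $d=2$. For every $0<\varepsilon<1$ there is $u_0\in H^\infty$ with $\|u_0\|_{H^2}\leq\varepsilon$ whose solution satisfies $\|u(t_0)\|_{H^2}>\varepsilon^{-1}$ at some time $t_0<\varepsilon$.
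\end{theo}

In Theorem \ref{old1} the slope stays small, because on the line the Lipschitz norm is controlled for a short time \cite{lps}. In the construction behind Theorem \ref{old2} the slope is large from the start. The incompressible Euler equations, for their part, are well-posed in $B^1_{\infty,1}(\R^d)$ \cite{pp,gly}. This leaves the following question.

\medskip
\textbf{H}: {\it For $d\geq2$, does the $B^1_{\infty,1}$ norm of the datum control the Lipschitz norm of the solution of \eqref{ep} for a short time? If it does not, how much regularity survives?}
\medskip

We show that nothing survives beyond the scale of the embedding
\begin{equation}\label{emb}
H^1(\R^d)\hookrightarrow B^{1-\frac d2}_{\infty,\infty}(\R^d).
\end{equation}
For $s\in\R$ and $1\leq p,q\leq\infty$, call the triple $(s,p,q)$ \emph{regular} if
\[
s>1+\frac dp,\qquad\text{or}\qquad s=1+\frac dp,\quad q=1,\quad p<\infty .
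\]
Let $\mathcal X^s_{p,q}$ be the closure of the Schwartz class $\mathcal S$ in $B^s_{p,q}\cap H^1$. In particular $\mathcal X^1_{\infty,1}=B^1_{\infty,1}\cap H^1$. A weak solution is called \emph{admissible} if its energy does not exceed the initial energy (Definition \ref{adm}). The first theorem is standard, and we include it to complete the classification.

\begin{theo}\label{well}
Let $(s,p,q)$ be regular. Every $u_0\in\mathcal X^s_{p,q}$ has an admissible weak solution on $[0,c/\|u_0\|_{B^s_{p,q}}]$ with $\|u(t)\|_{B^s_{p,q}}\leq C\|u_0\|_{B^s_{p,q}}$. If $u_0\in\mathcal S$, this solution is smooth.
\end{theo}

Our main results are the next two theorems. Their central case is $(s,p,q)=(1,\infty,1)$.

\begin{theo}\label{ill}
Let $d\geq2$, let $(s,p,q)$ not be regular, and let $\beta>1-\frac d2$. For every $\varepsilon>0$ there exist $u_0\in\mathcal S(\R^d)$ and $t_0\in(0,\varepsilon)$ such that:
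\begin{itemize}
\item[{\rm(1)}] $\|u_0\|_{B^s_{p,q}}+\|u_0\|_{H^1}<\varepsilon$;
\item[{\rm(2)}] the problem \eqref{ep} has a solution $u\in\mathcal C([0,t_0];H^\infty)$;
\item[{\rm(3)}] $\|u(t_0)\|_{B^\beta_{\infty,\infty}}>\varepsilon^{-1}$.
\end{itemize}
\end{theo}

\begin{theo}\label{non}
Let $d\geq2$ and let $(s,p,q)$ not be regular. For every $u_0$ in a dense $G_\delta$ subset of $\mathcal X^s_{p,q}$, the problem \eqref{ep} has no admissible weak solution in $L^\infty(0,T;B^\beta_{\infty,\infty})$, for any $T>0$ and any $\beta>1-\frac d2$.
\end{theo}

\begin{rema}
By \eqref{emb} and the energy bound, both theorems are false for $\beta=1-\frac d2$. By the Besov embeddings, $B^\beta_{\infty,\infty}$ may be replaced by $H^\alpha$ with $\alpha>1$, by $W^{1,\kappa}$ with $\kappa>2$, or by $\mathcal C^\alpha$ with $\alpha>0$. For $d\geq3$ it may also be replaced by $L^\kappa$ with $\frac{2d}{d-2}<\kappa\leq\infty$. Thus in $\R^3$ a generic datum in $B^1_{\infty,1}\cap H^1$, although it is $\mathcal C^1$, has no bounded admissible solution on any time interval.
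\end{rema}

The growth comes from a singularity that cannot occur on the line.

\begin{theo}\label{imp}
Let $d\geq2$. There are radial data $u_0\in\mathcal S(\R^d)$ whose smooth solution has a finite lifespan $T$ and satisfies, for some $c>0$ and all $t$ close to $T$,
\begin{equation}\label{core}
\dv u(t,x)\leq-\frac c{T-t}\qquad\text{for }|x|\leq c(T-t)^{2/d}.
\end{equation}
Hence a positive amount of energy concentrates at the origin, and $\|u(t)\|_{L^\infty}\geq c'(T-t)^{\frac2d-1}$ with $c'>0$. For $d\geq3$ the velocity is unbounded.
\end{theo}

\begin{rema}
The norms in Theorem \ref{non} are taken over all of $\R^d$, and the proof does not confine the loss to a bounded region. For $(s,p,q)=(1,\infty,1)$, Theorem \ref{ill} gives arbitrarily large growth of smooth solutions. We do not claim that one such solution has unbounded velocity.
\end{rema}

The behavior of finite energy data in $B^1_{\infty,1}$ can now be summarized as follows.
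\begin{center}
\begin{tabular}{l|l|l}
&bound that persists&norm inflation in\\ \hline
Euler, $d\geq2$&$B^1_{\infty,1}$&\\
CH, $d=1$&$W^{1,\infty}$&$B^1_{\infty,1}$\\
CH, $d\geq2$&$H^1$&$B^\beta_{\infty,\infty}$ for all $\beta>1-\frac d2$
\end{tabular}
\end{center}

Here is the idea of the proof at the endpoint. We place waves of one very high frequency and of slope $(M/N)^{1/2}$ on the shell $e^{-2N}<|x|<e^{-N}$. They point radially and oscillate tangentially, and their $B^1_{\infty,1}$ norm is $O((M/N)^{1/2})$. Their averaged stress is of size $M/N$. In dimension $d\geq2$ its effects on the $N$ scales of the shell add up, and they compress the inner ball with an acceleration of size $M$. This drives a small bubble inside the ball to the implosion \eqref{core} in a time $O(M^{-1/2})$.

The main difficulty is that the bubble is exponentially small. To reach a large velocity we must follow its collapse arbitrarily far, so we cannot afford any fixed deviation from radial symmetry. We therefore arrange the waves in thin spherical layers with equidistributed directions and solve their nonlinear self-interaction exactly. The resulting averaged system is exactly radial, and its solutions are limits of smooth solutions of \eqref{ep}.

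Several ingredients have precedents. The use of one carrier frequency to make $(\nabla u)^2$ act on many scales comes from \cite{gyy}. Logarithmic accumulation over scales drives the ill-posedness of the Euler equations in \cite{bl,em}, and slow variation in $\ln|x|$ leads to an explicit model in \cite{el}. The radial form of \eqref{ep} is from \cite{lyz}. Building isotropic media from laminates is classical in homogenization \cite{fm}, and realizing an averaged stress by exact solutions is analogous to \cite{hl}. The relative energy method was applied to \eqref{ep} in \cite{cl}, and the category argument is in the spirit of \cite{gg}.

Section 2 collects preliminaries. Section 3 proves Theorem \ref{well} and a weak-strong stability estimate. Section 4 constructs the averaged system, proves that it implodes, realizes it by true solutions, and deduces Theorems \ref{ill}--\ref{imp}.

\section{Preliminaries}

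We use the nonhomogeneous dyadic blocks $\Delta_j$, $j\geq-1$, and the norms $\|f\|_{B^s_{p,q}}=\|(2^{js}\|\Delta_jf\|_{L^p})_j\|_{l^q}$ of \cite{book}. These norms are lower semicontinuous under convergence in $\mathcal S'$. Bernstein's inequalities give
\begin{gather}
\|f\|_{B^1_{\infty,1}}\leq C\|f\|_{L^\infty}^{1/2}\|f\|_{W^{2,\infty}}^{1/2},\label{interp}\\
\|\Delta_j[\eta(\cdot/\epsilon)]\|_{L^p}\leq C_{\eta,i}\,\epsilon^{d/p}\min\big\{(2^j\epsilon)^{d-d/p},(2^j\epsilon)^{-i}\big\}\label{dil}
\end{gather}
for $\eta\in\mathcal C_c^\infty$, $0<\epsilon\leq1$ and $i\in\mathbb N$.

\begin{lemm}[See \cite{cl}]\label{lwp}
For $u_0\in H^\infty$, the problem \eqref{ep} has a unique maximal solution $u\in\mathcal C^1([0,T^*);H^\infty)$, and $\|u(t)\|_{H^1}$ is constant. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_{L^\infty}\ud t=\infty$.
\end{lemm}

Write $A=\nabla u=(\partial_ju_i)_{ij}$, take the divergence of a matrix row by row, and set
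\[
Q(A)=A^TA-AA^T-\tfrac12|A|^2\Id .
\]
The left side of \eqref{ep} equals
\begin{equation}\label{cons}
\partial_tu+\dv\big(u\otimes u+\tfrac12|u|^2\Id\big)-\dv\big(\partial_tA+\partial_j(u_jA)+Q(A)\big).
\end{equation}
With $(\cdot,\cdot)$ the $H^1$ inner product, this leads to the form
\[
B(u;\varphi)=\int\big(u\otimes u+\tfrac12|u|^2\Id-Q(\nabla u)\big):\nabla\varphi+\nabla u:(u\cdot\nabla)\nabla\varphi\,\ud x .
\]
It satisfies $|B(u;\varphi)|\leq C\|u\|_{H^1}^2\|\nabla\varphi\|_{W^{1,\infty}}$, and $B(u;u)=0$ for $u\in H^\infty$.

\begin{defi}\label{adm}
An admissible weak solution on $[0,T]$ is a weakly continuous $u:[0,T]\to H^1$ with $u(0)=u_0$ and $\|u(t)\|_{H^1}\leq\|u_0\|_{H^1}$, such that
\[
(u(t),\varphi(t))=(u_0,\varphi(0))+\int_0^t(u,\partial_t\varphi)+B(u;\varphi)\,\ud t'
\]
for all $t\in[0,T]$ and $\varphi\in\mathcal C^1([0,T];H^\infty)$.
\end{defi}

Weak solutions in $L^\infty(0,T;H^1\cap W^{1,\infty})$ are automatically admissible. Indeed, testing with $u$ mollified twice and using Friedrichs' commutator lemma shows that they conserve the energy.

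We also need the Lagrangian form. A dot denotes the time derivative at fixed label. For an invertible matrix path $F(t)$ put
\begin{equation}\label{Pi}
\mathcal J=\det F,\qquad A=\dot FF^{-1},\qquad\Sigma=\dot A+(\tr A)A+Q(A),\qquad\Pi=\Sigma\cof F,
\end{equation}
where $\cof F=\mathcal JF^{-T}$. Note that $\mathcal J\Sigma=\partial_t(\mathcal JA)+\mathcal JQ(A)$. Let $X$ be the flow of $u$ and $F=\nabla X$. By Piola's identity, \eqref{cons} composed with $X$ and multiplied by $\mathcal J$ equals
\begin{equation}\label{lag}
\mathcal R[X]:=\partial_t(\mathcal J\dot X)+\mathcal JA^T\dot X-\dv\Pi
=\mathcal L_F\ddot X+\mathcal R_0(F,\dot F)\dot X-\dv\Pi_0(F,\dot F).
\end{equation}
Here $\mathcal R_0$ and $\Pi_0$ are smooth functions, and
\begin{equation}\label{L}
\mathcal L_Fw=\mathcal Jw-\dv(\nabla w\,\mathcal JF^{-1}F^{-T})=\mathcal J\,\big[(1-\Delta)(w\circ X^{-1})\big]\circ X .
\end{equation}

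\begin{lemm}\label{quad}
For each $K\geq1$ there are $\omega_1,\dots,\omega_K\in\mathbb S^{d-1}$ such that, for every $g\in\mathcal C^1(\mathbb S^{d-1})$, the sum $\frac1K\sum_jg(\omega_j)$ differs from the mean of $g$ by at most $CK^{-1/d}\|g\|_{\mathcal C^1}$.
\end{lemm}

\begin{proof}
Cut the sphere into $O(K^{1-1/d})$ cells of diameter at most $K^{-1/d}$. In a cell of normalized measure $\alpha$ put $\lfloor K\alpha\rfloor$ points. Put the remaining $O(K^{1-1/d})$ points anywhere.
\end{proof}

\section{Local existence and stability}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{well}:}]
By \eqref{cons}, the equation can be written as
\[
\partial_tu+u\cdot\nabla u=(1-\Delta)^{-1}\Big[\dv\big((\tr A)A-A^2+Q(A)\big)-(\dv u)u-A^Tu\Big].
\]
For a regular triple, $B^{s-1}_{p,q}$ is an algebra contained in $L^\infty$. Hence the right side is bounded in $B^s_{p,q}$ by $C\|u\|_{B^s_{p,q}}^2$. For $u_0\in\mathcal S$, the transport estimate \cite[Theorem 3.14]{book} gives
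\[
\|u(t)\|_{B^s_{p,q}}\leq\|u_0\|_{B^s_{p,q}}+C\int_0^t\|u\|_{B^s_{p,q}}^2\ud t',
\]
and the claim follows from Lemma \ref{lwp}. For general $u_0$, approximate by Schwartz data. The embedding $B^s_{p,q}\subset H^1_{\rm loc}$ is compact, so a subsequence of the solutions converges in $\mathcal C_tH^1_{\rm loc}$. The limit is an admissible weak solution with the stated bound.
\end{proof}

\begin{lemm}\label{ws}
Let $u$ be an admissible weak solution on $[0,T]$. Let $V\in\mathcal C^1([0,T];H^\infty)$, and let $f$ be the left side of \eqref{ep} evaluated at $V$. Then
\[
\sup_{[0,T]}\|u-V\|_{H^1}\leq\Big(\|u_0-V(0)\|_{H^1}+C\|f\|_{L^1_TH^{-1}}\Big)\exp\Big(C\|\nabla V\|_{L^1_TW^{1,\infty}}\Big).
\]
\end{lemm}

\begin{proof}
We have $(\partial_tV,\varphi)=B(V;\varphi)+\int f\cdot\varphi$, where $B(V;\cdot)$ extends to $H^1$ after an integration by parts. Let $w=u-V$. The cubic form $v\mapsto B(v;v)$ vanishes, and so does its derivative at $V$. This gives $B(u;V)+B(V;u)=B(w;V)$, first for smooth $u$ and then by density. Testing the equation of $u$ with $V$ and using admissibility, we get
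\[
\tfrac12\|w(t)\|_{H^1}^2\leq\tfrac12\|w(0)\|_{H^1}^2-\int_0^t\Big(B(w;V)+\int f\cdot w\,\ud x\Big)\ud t'.
\]
Gronwall's inequality concludes the proof.
\end{proof}

\section{Ill-posedness}

Throughout this section $d\geq2$, and a label $x\neq0$ is written $x=rn$ with $|n|=1$. We put $P=\Id-n\otimes n$.

\subsection{The averaged system}

Fix nonzero functions $\chi\in\mathcal C_c^\infty(0,1)$ and $\zeta\in\mathcal C_c^\infty(-\frac12,\frac12)$ with values in $[0,1]$, and extend $\chi$ with period $1$. For $\omega\in\mathbb S^{d-1}$ and $\sigma\in[0,1]$ set
\[
\gamma=\chi(\sigma)\zeta(\omega\cdot n),\qquad k=\frac{P\omega}{|P\omega|}.
\]
These will be the relative amplitude and the direction of a wave. Let $\E$ be the mean over $(\omega,\sigma)$, and let $\langle\cdot\rangle$ be the mean over a phase $\vartheta\in\R/2\pi\mathbb Z$. By rotation invariance, the law of $\gamma$ does not depend on $n$, and for every continuous $g$
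\begin{equation}\label{iso}
\E[g(\gamma)\,k\otimes k]=\E[g(\gamma)]\,\frac P{d-1}.
\end{equation}

Let $0<r_0<1$ and $\rho_0\in\mathcal C_c^\infty(0,r_0)$. Let $\Theta_0\in\mathcal C_c^\infty[0,r_0)$ be constant near $0$. The unknowns are
\[
J,\Theta\ \text{ depending on }(t,r),\qquad h,a\ \text{ on }(t,r,\gamma),\qquad y,b\ \text{ on }(t,r,\gamma,\vartheta),
\]
with $r\in[0,r_0]$ and $\gamma\in[0,1]$. Define
\[
R=\Big(d\int_0^rJ\,r'^{\,d-1}\ud r'\Big)^{1/d},\qquad\varkappa=\frac Rr,\qquad\text{so that}\quad J=R_r\varkappa^{d-1}.
\]
We identify a function of the label $r$ with the radial function on $\R^d$ that takes the same value at radius $R(t,r)$, and we extend $\Theta$ by zero. Set
\begin{gather*}
\psi=-(1-\Delta)^{-1}\Theta,\qquad\bar u=\nabla\psi,\qquad D=\dv\bar u=\Theta+\psi,\\
\rho=\rho_0\gamma\cos\vartheta\,\frac{\varkappa^d}{(hJ)^2},\qquad
\mathcal P=\E\big[h\langle y\rho^2\rangle\big],\qquad
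\mathcal N=\E\big[h\big(a^2+\langle y(3\rho^2+b^2)\rangle\big)\big].
\end{gather*}
The averaged system is
\begin{align}
\dot J&=DJ,&\dot\Theta+\tfrac12\Theta^2+\psi\Theta&=\tfrac12\mathcal N-\int_r^{r_0}\Big(\frac{d\,\mathcal PJ}{\varkappa^dr'}+\Theta\psi_r\Big)\ud r',\label{A1}\\
\dot h&=ah,&\dot a+Da+\tfrac12a^2&=\tfrac12\langle y(3\rho^2+b^2)\rangle-\tfrac12\mathcal N,\label{A2}\\
\dot y&=by,&\dot b+(D+a)b+\tfrac12b^2&=-\tfrac12\rho^2+\tfrac12\langle y(\rho^2-b^2)\rangle,\label{A3}
\end{align}
with $J=h=y=1$, $a=b=0$ and $\Theta=\Theta_0$ at $t=0$. Here $J$ is the Jacobian of the mean flow, $\rho$ is the shear of the wave, and $h$ and $y$ are the relative stretchings across and along a layer.

\begin{lemm}\label{avg}
The system \eqref{A1}--\eqref{A3} has a unique maximal smooth solution on an interval $[0,T)$. If $T<\infty$, it is impossible that all the unknowns, together with $1/J$ and $1/h$, stay bounded. Moreover:
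\begin{itemize}
\item[{\rm(1)}] $\langle y\rangle=\E h=1$ and $\langle yb\rangle=\E[ha]=0$. The functions $y,b$ are $\pi$-periodic in $\vartheta$. We have $(y,b)=(1,0)$ where $\rho_0\gamma=0$, and $(h,a)=(1,0)$ where $\rho_0=0$.
\item[{\rm(2)}] $J\Theta_r=\Theta_0'$ on every interval where $\rho_0=0$.
\item[{\rm(3)}] $\bar u\in\mathcal C^\infty([0,T);\mathcal S)$, and its flow $\bar X$ equals $Rn$ for $r\leq r_0$. It solves \eqref{ep} with right side $\dv\tau$, where
\begin{equation}\label{tau}
\tau=\mathcal P\Big(\frac P{d-1}-n\otimes n\Big)-\Big(\frac{\mathcal N}2-\mathcal P\Big)\Id .
\end{equation}
\end{itemize}
\end{lemm}

\begin{proof}
The radial Green function of $1-\Delta$ gives
\[
\psi(r)=-g_+(R(r))\int_0^rg_-(R)\,\Theta J\,r'^{\,d-1}\ud r'-g_-(R(r))\int_r^{r_0}g_+(R)\,\Theta J\,r'^{\,d-1}\ud r'.
\]
Here $g_-$ is smooth and even, and $g_+^{(i)}(R)=O(R^{2-d-i})$ near $0$, with a logarithm when $d=2$ and $i=0$. Hence $(J,\Theta)\mapsto\psi$ is Lipschitz from $\mathcal C^0$ to $\mathcal C^1$ on bounded sets where $J\geq c>0$. The system is thus an ordinary differential equation in a space of continuous functions. This gives existence, uniqueness and the continuation criterion.

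For $r>0$, the terms that are nonlocal in $r$, namely $\varkappa$, $\psi$ and the integral in \eqref{A1}, are one derivative smoother than the unknowns. The means $\E$ and $\langle\cdot\rangle$ do not depend on the averaged variables. Smoothness for $r>0$ follows by induction, from the smooth dependence of ordinary differential equations on parameters.

Equations \eqref{A2} and \eqref{A3} give $\partial_t\langle y\rangle=\langle yb\rangle$, $\partial_t\E h=\E[ha]$ and
\[
\partial_t\langle yb\rangle=-(D+a)\langle yb\rangle+\tfrac12(\langle y\rangle-1)\langle y(\rho^2-b^2)\rangle,\qquad
\partial_t\E[ha]=-D\,\E[ha]-\tfrac12\mathcal N(\E h-1).
\]
These identities and uniqueness prove (1). Differentiating \eqref{A1} in $r$ where $\rho_0=0$ gives $\dot\Theta_r+D\Theta_r=0$, which is (2). In particular $\Theta$ does not depend on $r$ near $r=0$. By Gronwall's inequality it vanishes near $r_0$. So $\Theta(t)\in\mathcal C_c^\infty(\R^d)$, and $\bar u$ is smooth and decays exponentially.

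The equation $\dot J=DJ$ and the divergence theorem show that $\dot R$ is the radial component of $\bar u$. Since $\bar u-\Delta\bar u=-\nabla\Theta$, the left side of \eqref{ep} is $-\nabla(\dot\Theta+\frac12\Theta^2)-\psi\nabla\Theta$. On the other hand,
\[
\dv\tau=-\Big(\frac12\partial_R\mathcal N+\frac{d\,\mathcal P}R\Big)n .
\]
These two expressions agree by the $r$-derivative of \eqref{A1}, because $R_r/R=J/(\varkappa^dr)$.
\end{proof}

\subsection{Implosion}

Fix $M\geq0$ and a smooth nondecreasing function $\Theta_*$ on $[0,\infty)$ that equals a constant $-I_0<0$ near $0$ and vanishes on $[\frac12,\infty)$. Fix $T_1$ with
\begin{equation}\label{T1}
\Big(\frac M3+\frac{I_0^2}4\Big)^{-1/2}<T_1<\Big(\frac3M\Big)^{1/2},
\end{equation}
the upper bound being $\infty$ if $M=0$. Let $c_0=\frac d2\E\gamma^2$, and fix $g\in\mathcal C_c^\infty(1,2)$ with $\int g^2=1$. For large $N$ choose
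\begin{equation}\label{data}
r_0=e^{-N},\qquad\ell=e^{-3N},\qquad\Theta_0(r)=\Theta_*(r/\ell),\qquad
\rho_0(r)=\Big(\frac M{c_0N}\Big)^{1/2}g\Big(\frac{\ln(1/r)}N\Big).
\end{equation}

\begin{prop}\label{implode}
If $N$ is large enough, the solution of the averaged system with data \eqref{data} has lifespan $T<T_1$, and $\bar u$ satisfies \eqref{core} for some $c>0$ and all $t$ close to $T$.
\end{prop}

\begin{proof}
In Steps 1--3 the constants do not depend on $N$. Put
\[
\mu(r)=c_0\int_r^{r_0}\rho_0^2\,\frac{\ud r'}{r'},\qquad
J^0=\Big(1-\frac{\mu t^2}3\Big)^{3/2},\qquad\Theta^0=-\frac{\mu t}{1-\mu t^2/3}.
\]
Then $0\leq\mu\leq M$, $\mu=M$ for $r\leq e^{-2N}$, and $|r\mu'|\leq C/N$. Using $\mu$ as the variable of integration, one checks that
\begin{equation}\label{model}
\dot J^0=\Theta^0J^0,\qquad\dot\Theta^0+\tfrac12(\Theta^0)^2=-\int_r^{r_0}\frac{c_0\rho_0^2}{(J^0)^2}\,\frac{\ud r'}{r'}.
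\end{equation}
On $[0,T_1]$ we have $0<j_1\leq J^0\leq1$ with $j_1=(1-MT_1^2/3)^{3/2}$, and $|r\partial_rJ^0|\leq C/N$. Define
\[
\mathcal E(t)=\sup_{\ell\leq r\leq r_0}\big(|J-J^0|+|\Theta-\Theta^0|\big)+\sup\big(|h-1|+|a|+|y-1|+|b|\big).
\]
Let $T'\leq\min\{T,T_1\}$ and suppose that
\begin{equation}\label{boot}
\mathcal E(t)\leq\frac{j_1}2\quad\text{on }[0,T'),\qquad\int_0^{T'}\|\psi\|_{L^\infty}\ud t\leq1 .
\end{equation}
We show that both quantities are in fact $O(1/N)$.

\medskip\noindent\emph{Step 1. The bubble.}
Let $\Theta_1(t)=\Theta(t,\ell)$, which is bounded by \eqref{boot}. By Lemma \ref{avg}(2), for $r\leq\ell$
\[
\Theta=\Theta_1-I,\qquad I(t,r)=\int_r^\ell\frac{\Theta_0'}J\,\ud r'\geq0 .
\]
The function $I$ is nonincreasing in $r$ and vanishes for $r\geq\ell/2$. It equals $I_*(t):=I(t,0)$ on the interval $[0,r_c]$ where $\Theta_0=-I_0$. Since $\dot J/J=\Theta_1+\psi-I$, we have $J\leq C$ for $r\leq\ell$ and $J\geq1/C$ for $\ell/2\leq r\leq\ell$. Moreover,
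\[
\dot I=\int_r^\ell I_r\,(\Theta_1+\psi-I)\,\ud r'=\tfrac12I^2-\Theta_1I+O(\|\psi\|_{L^\infty})I .
\]
It follows that $\partial_t(I^2J)=(-\Theta_1+O(\|\psi\|_{L^\infty}))I^2J$, and so
\begin{equation}\label{IJ}
C^{-1}\Theta_0^2\leq I^2J\leq C\Theta_0^2,\qquad\|I(t)\|_{L^2(\R^d)}^2\leq C\ell^d .
\end{equation}
The equation for $1/I_*$ is linear, and it gives
\begin{equation}\label{ric}
\frac{W(t)}{I_*(t)}=\frac1{I_0}-\frac12\int_0^tW\ud t',\qquad
W(t)=\exp\Big(-\int_0^t\big(\Theta_1+O(\|\psi\|_{L^\infty})\big)\ud t'\Big).
\end{equation}
Here $C^{-1}\leq W\leq C$, and the left side is positive on $[0,T')$. Hence $W/I_*\geq\frac12\int_t^{T'}W\ud t'$, that is,
\begin{equation}\label{Iup}
I_*(t)\leq\frac C{T'-t}.
\end{equation}

\noindent\emph{Step 2. The potential.}
The kernel $G$ of $(1-\Delta)^{-1}$ satisfies $|G|+|\nabla G|\leq C|x|^{1-d}$, and both $G$ and $\nabla G$ belong to the dual of $L^{2d}$. Extend $I$ by zero. The function $\Theta+I$ is bounded and supported in a ball of radius $Cr_0$. By \eqref{IJ}, $\|I\|_{L^{2d}}\leq C\ell^{1/2}I_*^{1-1/d}$. Together with \eqref{Iup} this gives
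\begin{equation}\label{psi}
\|\psi\|_{L^\infty}\leq Cr_0^{1/2}\big(1+I_*^{1-1/d}\big),\qquad\int_0^{T'}\|\psi\|_{L^\infty}\ud t\leq Cr_0^{1/2}.
\end{equation}
The bounds on $J$ in Step 1 give $R(\ell)-R(\ell/2)\geq\ell/C$. So a point with label $r\geq\ell$ lies at distance at least $\ell/C$ from the support of $I$. Since $\|I\|_{L^1}\leq C\ell^d$ by \eqref{IJ}, at such points
\begin{equation}\label{psiout}
|\psi|+|\nabla\psi|\leq Cr_0^{1/2}+C\ell\leq C/N .
\end{equation}

\noindent\emph{Step 3. The waves.}
The quantity $\varkappa^d$ is the mean of $J$ over the ball of labels of radius $r$. On $\supp\rho_0$ the labels $r'\leq\ell$ contribute $O(e^{-dN})$ to this mean. Also $|J^0(r')-J^0(r)|\leq CN^{-1}\ln(r/r')$ for $r'\leq r$. Thus, on $\supp\rho_0$,
\[
C^{-1}\leq\varkappa^d\leq C,\qquad\varkappa^d=J^0+O(\mathcal E+1/N),\qquad\rho^2\leq C/N .
\]
Equations \eqref{A2} and \eqref{A3} and Gronwall's inequality give $|h-1|+|a|+|y-1|+|b|\leq C/N$. Consequently $\mathcal N=O(1/N)$ and
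\[
\frac{d\,\mathcal PJ}{\varkappa^d}=c_0\rho_0^2\,\frac{\varkappa^d}{J^3}\big(1+O(1/N)\big)
=c_0\rho_0^2\big((J^0)^{-2}+O(\mathcal E+1/N)\big).
\]
Now subtract \eqref{model} from \eqref{A1} for $r\geq\ell$. Using \eqref{psiout} and $\int c_0\rho_0^2\,\ud r/r=M$, we obtain
\[
\mathcal E(t)\leq\frac CN+C\int_0^t\mathcal E\,\ud t',\qquad\text{so}\qquad\mathcal E\leq\frac CN .
\]
For large $N$, this and \eqref{psi} improve \eqref{boot}. By continuity, all the estimates above hold with $T'=\min\{T,T_1\}$.

\medskip\noindent\emph{Step 4. The collapse.}
We now know that $W=(1-Mt^2/3)^{-3/2}(1+O(1/N))$. By \eqref{T1},
\[
\frac12\int_0^{T_1}\Big(1-\frac{Mt^2}3\Big)^{-3/2}\ud t=\frac12\Big(T_1^{-2}-\frac M3\Big)^{-1/2}>\frac1{I_0}.
\]
Since the left side of \eqref{ric} is positive, $T<T_1$ for large $N$.

If $I_*$ were bounded on $[0,T)$, all the unknowns and $1/J$, $1/h$ would be bounded, contradicting Lemma \ref{avg}. So the decreasing function $W/I_*$ tends to $0$, and \eqref{ric} shows that $I_*$ is comparable to $(T-t)^{-1}$. By \eqref{IJ}, $J$ is comparable to $(T-t)^2$ on $[0,r_c]$. Hence $R(t,r_c)$ is comparable to $r_c(T-t)^{2/d}$. On the ball of that radius, \eqref{psi} gives $D=-I_*+O(1+I_*^{1-1/d})$. This proves \eqref{core}.
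\end{proof}

\subsection{From the averaged system to true solutions}

\begin{prop}\label{real}
Consider a solution of the averaged system with lifespan $T$, and let $t_0<T$. For all large $\lambda$ there is $v^\lambda\in\mathcal C_c^\infty(\R^d)$ such that:
\begin{itemize}
\item[{\rm(1)}] $\|v^\lambda\|_{B^1_{\infty,1}}+\|v^\lambda\|_{H^1}\leq C_d\|\rho_0\|_{L^\infty}$, where $C_d$ depends only on $d$;
\item[{\rm(2)}] the smooth solution $u^\lambda$ of \eqref{ep} with datum $\bar u(0)+v^\lambda$ exists on $[0,t_0]$;
\item[{\rm(3)}] $u^\lambda\to\bar u$ uniformly on $[0,t_0]\times\R^d$ as $\lambda\to\infty$.
\end{itemize}
\end{prop}

We first describe the deformation inside one wave. The mean flow has gradient $\bar F=\nabla\bar X=R_r\,n\otimes n+\varkappa P$. Let $\bar A$ and $\bar\Sigma$ be associated with $\bar F$ by \eqref{Pi}. Put $f=hR_r$, and define $z$ by
\[
\partial_t(z/f)=\rho\varkappa y/f,\qquad z|_{t=0}=0 .
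\]
Like $\rho$, the function $z$ changes sign under $\vartheta\mapsto\vartheta+\pi$. Set
\begin{equation}\label{F}
F=\bar F+(h-1)R_r\,n\otimes n+\big(zn+\varkappa(y-1)k\big)\otimes k,
\end{equation}
and let $\mathcal J,A,\Sigma,\Pi$ be associated with $F$ by \eqref{Pi}. These are smooth functions of $(t,x,\omega,\sigma,\vartheta)$, because $k$ is smooth on the support of $\zeta(\omega\cdot n)$. Where $\gamma=0$ they depend only on $(t,x)$.

\begin{lemm}\label{cell}
The vector $\Pi k$ does not depend on $\vartheta$, and $\langle\Pi\rangle n$ does not depend on $(\omega,\sigma)$. Moreover,
\[
\E\langle\mathcal J\rangle=J,\qquad\E\langle\mathcal JA\rangle=J\bar A,\qquad\E\langle\Pi\rangle=(\bar\Sigma+\tau)\cof\bar F .
\]
\end{lemm}

\begin{proof}
Let $\bar a=\dot R_r/R_r$ and $\bar c=\dot\varkappa/\varkappa$, so that $D=\bar a+(d-1)\bar c$. In an orthonormal basis beginning with $n,k$,
\[
F=\begin{pmatrix}f&z\\0&\varkappa y\end{pmatrix}\oplus\varkappa\,\Id_{d-2},\qquad
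A=\begin{pmatrix}\bar a+a&\rho\\0&\bar c+b\end{pmatrix}\oplus\bar c\,\Id_{d-2},\qquad\mathcal J=Jhy .
\]
Thus $(\cof F)k=f\varkappa^{d-2}k$ and $(\cof F)n=\varkappa^{d-2}(\varkappa yn-zk)$. Using $\langle y\rangle=1$ and $\langle yb\rangle=0$ in the last line, we compute
\begin{align*}
\Sigma_{nk}&=\dot\rho+\big(2(\bar a+a)+(d-2)\bar c\big)\rho,\qquad\Sigma_{kn}=\rho(\bar a+a-\bar c-b),\\
\Sigma_{kk}&=\dot b+(D+a)b+\tfrac12b^2+\tfrac12\rho^2+(\text{terms independent of }\vartheta),\\
\langle y\Sigma_{nn}\rangle&=\dot a+Da+\tfrac12a^2-\tfrac12\langle y(3\rho^2+b^2)\rangle+(\text{a function of }t,r).
\end{align*}
Since $\rho=\rho_0\gamma\cos\vartheta\,f^{-2}\varkappa^{2-d}$, we have $\Sigma_{nk}=0$. By \eqref{A3}, $\Sigma_{kk}$ does not depend on $\vartheta$, and so neither does $\Pi k=f\varkappa^{d-2}\Sigma_{kk}k$. The functions $y\Sigma_{kn}$ and $z\Sigma_{kk}$ change sign under $\vartheta\mapsto\vartheta+\pi$. Hence $\langle\Pi\rangle n=\varkappa^{d-1}\langle y\Sigma_{nn}\rangle n$, which does not depend on $(\omega,\sigma)$ by \eqref{A2}.

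Next, $A-\bar A=a\,n\otimes n+\rho\,n\otimes k+b\,k\otimes k$, so the first two means follow from Lemma \ref{avg}(1). We also have
\[
Q(A-\bar A)=\rho^2(k\otimes k-n\otimes n)+\rho(a-b)(n\otimes k+k\otimes n)-\tfrac12(a^2+b^2+\rho^2)\Id .
\]
By \eqref{iso} and \eqref{tau}, $\E\langle\mathcal JQ(A-\bar A)\rangle=J\tau$. As $Q$ is quadratic, $\E\langle\mathcal JQ(A)\rangle=J(Q(\bar A)+\tau)$, and therefore $\E\langle\mathcal J\Sigma\rangle=J(\bar\Sigma+\tau)$. Finally, by \eqref{F},
\[
\Pi(F-\bar F)^T=(h-1)R_r\,\Pi n\otimes n+\Pi k\otimes\big(zn+\varkappa(y-1)k\big).
\]
This has mean zero by the first part of the lemma. Hence $\E\langle\Pi\rangle\bar F^T=\E\langle\Pi F^T\rangle=\E\langle\mathcal J\Sigma\rangle$, which gives the third mean.
\end{proof}

We now arrange the waves in layers. Set
\[
\Lambda=\lambda^{1/2},\qquad K=\lfloor\lambda^{1/4}\rfloor,\qquad\delta=\lambda^{-1/(4d)},
\]
and extend the points $\omega_j$ of Lemma \ref{quad} with period $K$ in $j$. In the layer $j\leq\Lambda r<j+1$ take
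\[
\omega=\omega_j,\qquad\sigma=\Lambda r,\qquad\vartheta=\lambda\phi,\qquad\phi(x)=\frac j\Lambda\,\omega_j\cdot n .
\]
Then $\nabla\phi=\varpi k$ with $\varpi=\frac j{\Lambda r}|P\omega_j|$. For large $\lambda$ we have $\frac12\leq\varpi\leq1$ on the support of $\rho_0\gamma$.

A \emph{profile} is a smooth function $Z(t,x,\omega,\sigma,\vartheta)$, periodic in $\sigma$ and $\vartheta$, that vanishes for $r\notin\supp\rho_0$ and agrees with a function of $(t,x)$ alone wherever $\gamma=0$. Let $Z^\sharp(t,x)$ be the result of the above substitution. It is smooth across the layers, because $\chi$ vanishes near the integers. Below, $O(\delta)$ denotes a function supported in $\{r\leq2r_0\}$ and bounded by $C\delta$ for $t\leq t_0$. Constants may depend on the averaged solution and on $Z$, but not on $\lambda$.

\begin{lemm}\label{osc}
Let $Z$ be a profile.
\begin{itemize}
\item[{\rm(1)}] Suppose that $\langle Z\rangle=0$ and put $\nu=k$, or suppose that $Z=\langle Z\rangle$ and $\E Z=0$ and put $\nu=n$. Then there is a smooth $\Phi[Z]$, linear in $Z$ and commuting with $\partial_t$, such that
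\[
\Phi=O(\delta),\qquad\nabla\Phi=Z^\sharp\otimes\nu+O(\delta),\qquad\nabla^2\Phi=O(\lambda).
\]
\item[{\rm(2)}] If $\E\langle Z\rangle=0$, then $Z^\sharp=\dv O(\delta)+O(\delta)$.
\item[{\rm(3)}] If $Z$ is a vector with $(Z-\langle Z\rangle)\cdot k=0$, $\langle Z\rangle\cdot n=0$ and $\E\langle Z\rangle=0$, then $\dv Z^\sharp=\dv O(\delta)$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) In the first case $Z$ vanishes where $\gamma=0$. Take $\Phi=(\lambda\varpi)^{-1}(\partial_\vartheta^{-1}Z)^\sharp$, with the primitive of mean zero. Derivatives that do not fall on the phase cost at most $C\Lambda$, and $\Lambda/\lambda\leq\delta$.

In the second case take $\Phi=\eta(r)\int_0^rZ^\sharp(t,r'n)\,\ud r'$, where $\eta$ is smooth, $\eta=1$ on $[0,r_0]$ and $\eta=0$ on $[2r_0,\infty)$. Split the integral into blocks of $K$ consecutive layers. Freezing $x$ in a block changes the integrand by $O(K/\Lambda)$. By Lemma \ref{quad}, the frozen integrand has mean $O(K^{-1/d})$ over the block. An incomplete block contributes $O(K/\Lambda)$. Thus $\Phi=O(\delta)$. The same argument applies to the angular derivatives of $\Phi$, since $\nabla_xZ$ also has mean zero. The radial derivative is $Z^\sharp+O(\delta)$, and the second derivatives are $O(\Lambda)$.

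For (2) and (3), treat $Z-\langle Z\rangle$ and $\langle Z\rangle$ separately. In both cases $\nabla\nu$ is bounded on the support of $\Phi$. For scalar $Z$ we get $Z^\sharp=\dv(\Phi\nu)+O(\delta)$, which proves (2). For a vector with $Z\cdot\nu=0$ we get
\[
Z_i^\sharp=\partial_l(\Phi_i\nu_l-\Phi_l\nu_i)+O(\delta).
\]
The first term on the right is divergence free, which proves (3).
\end{proof}

\begin{proof}[\rm\textbf{The proof of Proposition \ref{real}:}]
\emph{Step 1. An approximate flow.} Define
\[
Y=\bar X+\Phi\big[zn+\varkappa(y-1)k\big]+\Phi\big[(h-1)R_rn\big],
\]
using the first case of Lemma \ref{osc}(1) for the first profile and the second case for the other. For $i=0,1,2$,
\begin{equation}\label{Y}
\partial_t^i(Y-\bar X)=O(\delta),\qquad\partial_t^i\nabla Y=\partial_t^iF^\sharp+O(\delta),\qquad\partial_t^i\nabla^2(Y-\bar X)=O(\lambda).
\end{equation}
In particular $\nabla Y$ stays in a compact set of invertible matrices that does not depend on $\lambda$. At $t=0$ we have $Y=x$ and $\dot Y=\bar u(0)+v^\lambda$, where
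\[
v^\lambda=\frac{\rho_0\gamma}{\lambda\varpi}\,\sin(\lambda\phi)\,n .
\]
For large $\lambda$ and $i=0,1,2$ we have $\|\nabla^iv^\lambda\|_{L^\infty}\leq C_d\|\rho_0\|_{L^\infty}\lambda^{i-1}$. Since $v^\lambda$ is supported in the unit ball, (1) follows from \eqref{interp}.

By Lemma \ref{avg}(3), $\mathcal R[\bar X]=\dv(\tau\cof\bar F)$. By Lemma \ref{cell}, this means that
\[
\partial_t(J\dot{\bar X})+J\bar A^T\dot{\bar X}=\dv\E\langle\Pi\rangle .
\]
Subtracting this from $\mathcal R[Y]$ and using \eqref{Y}, we find
\[
\mathcal R[Y]=\Big(\partial_t\big((\mathcal J-J)\dot{\bar X}\big)+(\mathcal JA-J\bar A)^T\dot{\bar X}\Big)^\sharp-\dv\big(\Pi-\E\langle\Pi\rangle\big)^\sharp+\dv O(\delta)+O(\delta).
\]
By Lemma \ref{cell}, Lemma \ref{osc}(2) applies to the first term, and Lemma \ref{osc}(3) applies to each row in the second. Hence
\begin{equation}\label{res}
\mathcal R[Y]=\dv O(\delta)+O(\delta).
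\end{equation}

\noindent\emph{Step 2. Comparison with the true flow.}
Let $X$ be the flow of $u^\lambda$ and let $w=X-Y$. Then $\mathcal R[X]=0$ and $w(0)=\dot w(0)=0$. Fix $\kappa=8d^2$ and a small $\epsilon_1>0$ independent of $\lambda$. Consider a subinterval $[0,t_1]$ of $[0,t_0]$ on which $u^\lambda$ exists and
\begin{equation}\label{boot2}
\|\dot w\|_{W^{1,\infty}}\leq\epsilon_1 .
\end{equation}
On this interval $\nabla X$, $(\nabla X)^{-1}$ and $\|u^\lambda\|_{W^{1,\infty}}$ are bounded independently of $\lambda$. By \eqref{Y}, so are $\ddot Y$ and $\nabla\ddot Y$. Therefore \eqref{lag} gives
\[
\mathcal L_{\nabla X}\ddot w=-\mathcal R[Y]+f_0+\dv f_1,\qquad|f_0|+|f_1|\leq C\big(|\nabla w|+|\dot w|+|\nabla\dot w|\big).
\]
By \eqref{L} and a change of variables, $\mathcal L_{\nabla X}^{-1}$ is bounded from $W^{-1,\kappa}$ to $W^{1,\kappa}$, uniformly in $\lambda$. With \eqref{res} we get
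\[
\|\ddot w\|_{W^{1,\kappa}}\leq C\big(\delta+\|w\|_{W^{1,\kappa}}+\|\dot w\|_{W^{1,\kappa}}\big),\qquad\text{so}\qquad\|\dot w\|_{W^{1,\kappa}}\leq C\delta .
\]

On the other hand, the $L^\kappa$ estimate for the transport equation \eqref{ep} gives
\[
\|u^\lambda(t)\|_{W^{2,\kappa}}\leq C\|m^\lambda(t)\|_{L^\kappa}\leq C\|m^\lambda(0)\|_{L^\kappa}\leq C\lambda .
\]
Differentiating $\dot X=u^\lambda\circ X$ twice and using Gronwall's inequality, we obtain $\|\dot X\|_{W^{2,\kappa}}\leq C\lambda$. By \eqref{Y}, $\dot Y$ obeys the same bound. The Gagliardo-Nirenberg inequality now yields
\[
\|\dot w\|_{W^{1,\infty}}\leq C\|\dot w\|_{W^{1,\kappa}}^{1-d/\kappa}\|\dot w\|_{W^{2,\kappa}}^{d/\kappa}\leq C\delta^{1-d/\kappa}\lambda^{d/\kappa}.
\]
This tends to $0$ as $\lambda\to\infty$, because $\kappa>4d^2+d$. So \eqref{boot2} improves, and by Lemma \ref{lwp} the solution $u^\lambda$ exists on $[0,t_0]$. Finally, $X\to\bar X$ and $u^\lambda\circ X=\dot X\to\bar u\circ\bar X$ uniformly. Since $\bar u$ is Lipschitz, (3) follows.
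\end{proof}

\subsection{Norm inflation}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{imp}:}]
Apply Proposition \ref{implode} with $M=0$. Then $\tau=0$, so $\bar u$ is a smooth solution of \eqref{ep}, and it satisfies \eqref{core}. On the ball in \eqref{core}, whose radius tends to $0$, the integral of $(\dv\bar u)^2$ is bounded below. The divergence theorem on the same ball gives the lower bound for $\|\bar u(t)\|_{L^\infty}$.
\end{proof}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{ill}:}]
We may assume that $1-\frac d2<\beta<1$. We first show that \eqref{core} implies growth in $B^\beta_{\infty,\infty}$. Let $\varphi\geq0$ be smooth, supported in the unit ball, and of integral $1$. Put $\varphi_\epsilon=\epsilon^{-d}\varphi(\cdot/\epsilon)$ with $\epsilon=c(T-t)^{2/d}$. By \eqref{dil}, $\|\nabla\varphi_\epsilon\|_{B^{-\beta}_{1,1}}\leq C\epsilon^{\beta-1}$. By duality,
\[
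\frac c{T-t}\leq\int\bar u(t)\cdot\nabla\varphi_\epsilon\,\ud x\leq C\epsilon^{\beta-1}\|\bar u(t)\|_{B^\beta_{\infty,\infty}} .
\]
Hence
\begin{equation}\label{grow}
\|\bar u(t)\|_{B^\beta_{\infty,\infty}}\geq C^{-1}(T-t)^{\frac2d(1-\beta)-1}\longrightarrow\infty\qquad\text{as }t\to T .
\end{equation}

Let $\eta$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. In \eqref{data} take
\[
\Theta_*(r)=-\frac{I_0}L\sum_{i=1}^L\eta(2^ir).
\]
By \eqref{dil},
\[
2^{jd/p}\|\Delta_j[\eta(2^i|\cdot|/\ell)]\|_{L^p}\leq C\min\{(2^{j-i}\ell)^d,(2^{j-i}\ell)^{-1}\}.
\]
Recall that $\bar u(0)=-\nabla(1-\Delta)^{-1}\Theta_0$. Young's inequality for sequences gives, for all $p,q$ and with $C$ independent of $N$, $L$ and $I_0$,
\begin{equation}\label{small}
\|\bar u(0)\|_{B^{1+d/p}_{p,q}}\leq CI_0L^{\frac1q-1},\qquad\|\bar u(0)\|_{H^1}\leq CI_0\ell^{d/2}.
\end{equation}

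\emph{The case $p<\infty$.} By embedding, we may assume that $s=1+\frac dp$ and $q>1$. Take $M=0$, $I_0=4/\varepsilon$ and $T_1=\varepsilon$, so that \eqref{T1} holds. Choose $L$ large and then $N$ large. By \eqref{small}, $u_0=\bar u(0)$ satisfies (1). The field $\bar u$ solves \eqref{ep}, and Proposition \ref{implode} and \eqref{grow} give (2) and (3).

\emph{The case $p=\infty$.} Now $s\leq1$, and we may assume that $(s,q)=(1,1)$. We choose the parameters in the following order.
\begin{itemize}
\item[(i)] Take $L=1$ and $I_0$ so small that \eqref{small} gives $\|\bar u(0)\|_{B^1_{\infty,1}}+\|\bar u(0)\|_{H^1}<\varepsilon/2$ for every $N$.
\item[(ii)] Take $M=3/\varepsilon^2$ and any $T_1$ satisfying \eqref{T1}. Then $T_1<\varepsilon$.
\item[(iii)] Take $N$ so large that Proposition \ref{implode} applies and $C_d\|\rho_0\|_{L^\infty}<\varepsilon/2$.
\item[(iv)] By \eqref{grow}, take $t_0<T$ with $\|\bar u(t_0)\|_{B^\beta_{\infty,\infty}}>\varepsilon^{-1}$.
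\end{itemize}
By Proposition \ref{real}, for large $\lambda$ the datum $u_0=\bar u(0)+v^\lambda$ satisfies (1) and (2). Since $u^\lambda(t_0)\to\bar u(t_0)$ uniformly, lower semicontinuity of the norm gives (3) for large $\lambda$.
\end{proof}

\subsection{Generic non-existence}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{non}:}]
For $l\geq1$ let $\beta_l=1-\frac d2+\frac1l$. Let $\mathcal C_l$ be the set of $u_0\in\mathcal X^s_{p,q}$ that have an admissible weak solution on $[0,1/l]$ with $\|u(t)\|_{B^{\beta_l}_{\infty,\infty}}\leq l$ for all $t$. For a weakly continuous solution, a bound for almost every $t$ holds for every $t$. Hence any datum with a solution of the kind excluded in the theorem lies in some $\mathcal C_l$. By Baire's theorem it suffices to show that each $\mathcal C_l$ is nowhere dense.

Let $\mathcal U\subset\mathcal X^s_{p,q}$ be open and nonempty. Choose $v_0\in\mathcal U\cap\mathcal S$, and let $v$ be its smooth solution, with lifespan $T^*$. By Theorem \ref{ill} there is a smooth solution $w$ on some interval $[0,t_0]$, with $t_0<\min\{T^*,1/l\}$ and $w(0)\in\mathcal S$, such that
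\[
v_0+w(0,\cdot-\xi)\in\mathcal U\quad\text{for all }\xi\in\R^d,\qquad
2^{j\beta_l}\|\Delta_jw(t_0)\|_{L^\infty}>l+3\quad\text{for some }j .
\]
Put $V_\xi=v+w(\cdot,\cdot-\xi)$. Since $\Delta_jv(t_0)$ tends to $0$ at infinity, for large $|\xi|$ we have
\[
2^{j\beta_l}\|\Delta_jV_\xi(t_0)\|_{L^\infty}>l+2 .
\]
The error of $V_\xi$ in \eqref{ep} is a sum of products of derivatives of $v$ with translated derivatives of $w$. It therefore tends to $0$ in $L^1(0,t_0;H^{-1})$ as $|\xi|\to\infty$, while $\nabla V_\xi$ stays bounded in $L^1(0,t_0;W^{1,\infty})$.

Fix $|\xi|$ large. Let $u$ be any admissible weak solution on $[0,t_0]$ whose datum is close enough to $V_\xi(0)$ in $H^1$. By Lemma \ref{ws} and Bernstein's inequality,
\[
2^{j\beta_l}\|\Delta_j(u-V_\xi)(t_0)\|_{L^\infty}\leq1,\qquad\text{so}\qquad\|u(t_0)\|_{B^{\beta_l}_{\infty,\infty}}>l .
\]
Thus a neighborhood of $V_\xi(0)\in\mathcal U$ does not meet $\mathcal C_l$, and $\mathcal C_l$ is nowhere dense.
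\end{proof}

\end{document}
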